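\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\findemo}{\hfill$\square$}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{example}[prop]{Example}

\title{Short proofs of the classification theorems\\
for skew Killing spinors in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\begin{tabular}{p{115mm}}
{\small{\bf Abstract.} We give short proofs of the two theorems of Ginoux,
Habib and Kath on Riemannian spin $4$-manifolds with a spinor satisfying
$\nabla_X\psi=AX\cdot\psi$, where $A$ is skew-symmetric. If $A$ has rank at
most two, the Weitzenb\"ock formula and the symmetry of the curvature operator
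show that $A$ is parallel unless the two half-spinors have the same length
everywhere. The splitting theorem follows from this. The theorem on doubly
warped products is read off from the structure equations of a frame determined
by $\psi$. Its converse part, as originally stated, needs an extra hypothesis
in one borderline case, which we settle completely.}
\end{tabular}\end{center}

{\small{\it Mathematics Subject Classification} (2020): 53C25, 53C27.}

{\small{\it Keywords}: Skew Killing spinors, Weitzenb\"ock formula, moving
frames, doubly warped products.}

\section{Introduction}

Let $(M,g)$ be a connected Riemannian spin manifold and let $\psi\neq0$ be a
spinor field such that
\begin{equation}\label{sks}
\nabla_X\psi=AX\cdot\psi\qquad(X\in TM)
\end{equation}
for an endomorphism field $A$, the \emph{Killing map}. The length of $\psi$ is
constant, and we normalise it to be one. Symmetric $A$ give the generalised
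Killing spinors. These include the parallel spinors and the real Killing
spinors, whose underlying manifolds were described by Wang \cite{Wang} and
B\"ar \cite{Baer}. Moroianu and Semmelmann \cite{MS} treated general symmetric
$A$ on compact Einstein $4$-manifolds of positive scalar curvature.

If $A$ is skew-symmetric, $\psi$ is a \emph{skew Killing spinor}. Habib and
Roth \cite{HR} introduced this notion and related it to twistor spinors on
surfaces and to conformally flat metrics in dimension three. Dimension four was
studied by Ginoux, Habib and Kath \cite{GHK}. The aim of this note is to give
simpler proofs of their two main results. Write $\psi=\psi^++\psi^-$ for the
decomposition into half-spinors. We state the first result in its detailed form
\cite[Thm.~4.13]{GHK}.

{\bf Theorem A.} {\it Let $\psi$ be a skew Killing spinor on a connected
Riemannian spin manifold $(M^4,g)$, with $\rk(A)\le2$ at every point.
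\begin{enumerate}
\item Either $\psi$ is parallel, or each point has a neighbourhood which is the
Riemannian product of an interval and a $3$-manifold with a skew Killing
spinor.
\item If $|\psi^+|$ is not constant, then $M$ is locally isometric to
$\Sph^2\times\R^2$ for a round sphere $\Sph^2$. When $g$ is scaled so that this
sphere has curvature $4$, we have $A=\pm J_{\Sph^2}\oplus0$, where $J_{\Sph^2}$
is its complex structure.
\item If $|\psi^+|$ is not constant and $g$ is complete, then $M$ is isometric
to the product of $\Sph^2$ with a flat plane, cylinder or torus carrying the
trivial spin structure.
\end{enumerate}}

The second result involves the vector field $\eta$ and, where $\psi^-\ne0$, the
almost Hermitian structure $J$ given by
\[g(\eta,X)=\la X\cdot\psi^+,\psi^-\ra,\qquad JX\cdot\psi^-=iX\cdot\psi^-.\]
Here $\la\cdot\,,\cdot\ra$ is the real part of the Hermitian product. We write
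$A\eta\parallel J\eta$ if $A\eta$ is a multiple of $J\eta$, possibly zero, at
each point.

Let $(\hat M^3,\hat g)$ have a unit Killing field $\hat\eta$, and fix a
Hermitian structure $\hat J$ on $\hat\eta^\perp$. Define $\hat\tau$ by
$\hat\nabla_X\hat\eta=\hat\tau\hat JX$ for $X\perp\hat\eta$, and let $\hat K$
be the Gaussian curvature of the local quotient of $\hat M$ by the flow of
$\hat\eta$. Two positive functions $\rho,\sigma$ on an open interval $I$ then
define the \emph{doubly warped product}
\[\big(I\times\hat M,\ dt^2\oplus\rho(t)^2\hat g_{\hat\eta}\oplus
\sigma(t)^2\hat g_{\hat\eta^\perp}\big).\]

{\bf Theorem B.} {\it Let $\psi$ be a skew Killing spinor on $(M^4,g)$ with
$A\eta\parallel J\eta$ and $|\eta|\notin\{0,1/2\}$ at every point. Then $M$ is
locally a doubly warped product with $\rho=|\eta|$, with constant $\hat K$ and
$\hat\tau$, and with
\begin{equation}\label{ode}
(\sigma^2)'=-\frac{2\rho\hat\tau}{\sqrt{1-4\rho^2}},\qquad
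(\sigma^2)'\,\frac{\rho'}{\rho}=\hat K-2\frac{\rho^2}{\sigma^2}\hat\tau^2.
\end{equation}
Moreover,
\begin{equation}\label{extra}
\text{if $\hat\tau=0$, then $\rho'/\sqrt{1-4\rho^2}$ is constant.}
\end{equation}
Conversely, every simply-connected doubly warped product with $\rho<1/2$ and
constant $\hat K,\hat\tau$ that satisfies \eqref{ode} and \eqref{extra} carries
a skew Killing spinor with $A\eta\parallel J\eta$ and $|\eta|=\rho$.}

Condition \eqref{extra} does not appear in \cite[Thm.~B]{GHK}. That theorem is
aimed at invertible $A$, for which $\hat\tau\neq0$, and the proof of its
converse part divides by a function that vanishes when $\hat\tau=0$. For
$\hat\tau=0$, the equations \eqref{ode} leave $\rho$ arbitrary, and there may
be no skew Killing spinor at all. Proposition~\ref{tauzero} decides exactly
when there is one. Together with Theorem~B, it proves the original statement in
every case in which that statement is true.

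The proofs in \cite{GHK} are the only earlier ones that we know of. There,
Theorem~A comes from a chain of identities for the Ricci tensor along $A\eta$,
$A^2\eta$ and $(*A)\eta$, their divergences, and the equality case of a
Cauchy--Schwarz inequality. A theorem on Killing fields of constant length is
also used. We replace all of this by two comparisons of the self-dual and
anti-self-dual parts of $\nabla A$. Where $|\psi^+|\ne|\psi^-|$, the
Weitzenb\"ock formula gives $|\nabla A_+|=|\nabla A_-|$, whereas the symmetry
of the curvature operator gives
$|\psi^+|^2|\nabla A_+|=|\psi^-|^2|\nabla A_-|$. Hence $\nabla A=0$ there.
Theorem~B is obtained in \cite{GHK} from a characterisation of skew Killing
spinors by $\nabla J$ and curvature conditions, the Gauss and O'Neill formulas,
and a recognition theorem for doubly warped products. We obtain both directions
from the exterior derivatives of one coframe, without computing the curvature
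of $M$.

Several ingredients are not new, although we prove them here.
Proposition~\ref{integr} and Lemma~\ref{eta} are in \cite{GHK} and follow the
symmetric case treated in \cite{MS}, where the block of the curvature operator
between self-dual and anti-self-dual forms also plays a role. The product
construction and the harmonicity of $A$ in the degenerate case are from
\cite{GHK}. So is the use of a uniqueness argument for Hessian equations, see
He, Petersen and Wylie \cite{HPW}. A different indefinite Bochner formula for
harmonic $2$-forms appears in Stern \cite{Stern}. Passing from a pair of
half-spinors to a frame is a known technique, used for instance by Samtleben
and Tsimpis~\cite{ST}.

\section{The integrability condition for skew Killing spinors}

We identify vectors with $1$-forms, and a $2$-form $\omega$ with the
endomorphism $X\mapsto X\lrcorner\,\omega$. If $(e_j)$ is an orthonormal frame,
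the forms $e_j\wedge e_k$, $j<k$, are orthonormal. Vectors and $2$-forms act
skew-symmetrically on spinors, and
$\omega\cdot X=X\wedge\omega+X\lrcorner\,\omega$ in the Clifford algebra.

Let $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The curvature operator
$R(X\wedge Y):=R_{X,Y}$ is a symmetric endomorphism of $\Lambda^2M$, equal to
$-\mathrm{Id}$ on the unit sphere. We use the standard identities
\begin{equation}\label{spincurv}
R_{X,Y}\psi=\tfrac12R(X\wedge Y)\cdot\psi,\qquad
\sum_{j<k}e_j\cdot e_k\cdot R(e_j\wedge e_k)\cdot\psi=\tfrac12\mathrm{S}\,\psi,
\end{equation}
where $\mathrm S$ is the scalar curvature, and the Weitzenb\"ock formula for
$2$-forms,
\begin{equation}\label{weitz}
\begin{split}
\big((d\delta+\delta d)\omega\big)(X,Y)
={}&\big(\nabla^*\nabla\omega+2R(\omega)\big)(X,Y)\\
&+\omega(\Ric X,Y)+\omega(X,\Ric Y).
\end{split}
\end{equation}
See \cite[Chap.~II]{LM} and \cite[Chap.~1]{Besse}.

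\begin{prop}\label{integr}
Let $\psi$ be a skew Killing spinor. Define $Q\colon\Lambda^2M\to\Lambda^2M$
and $C\colon\Lambda^2M\to TM$ by
\begin{align*}
Q(X\wedge Y)&=R(X\wedge Y)+4AX\wedge AY,\\
C(X\wedge Y)&=(\nabla_XA)Y-(\nabla_YA)X.
\end{align*}
Then $Q$ is symmetric, and for all $\omega\in\Lambda^2M$,
\begin{equation}\label{QC}
Q(\omega)\cdot\psi=2\,C(\omega)\cdot\psi.
\end{equation}
\end{prop}

{\it Proof}: The adjoint of $X\wedge Y\mapsto AX\wedge AY$ is obtained by
replacing $A$ with $-A$, so this map is symmetric. Differentiating \eqref{sks}
gives
\[R_{X,Y}\psi=\big(C(X\wedge Y)+AY\cdot AX-AX\cdot AY\big)\cdot\psi
=\big(C(X\wedge Y)-2AX\wedge AY\big)\cdot\psi.\]
Now use \eqref{spincurv}.\findemo

\section{The vector field $\eta$ in four dimensions}

From here on $\dim M=4$, and frames are indexed by $0,1,2,3$. We label the
half-spinor bundles as in \cite{GHK}. Thus, for a positive orthonormal frame
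and a cyclic permutation $(j,k,l)$ of $(1,2,3)$,
\begin{equation}\label{half}
e_k\cdot e_l\cdot\varphi=\pm\,e_0\cdot e_j\cdot\varphi
\qquad(\varphi\in\Sigma^\pm M).
\end{equation}
If $\varphi\in\Sigma^\pm M$ has length one, then $\varphi$ and the three
spinors $e_0\cdot e_j\cdot\varphi$ form a real orthonormal basis of
$\Sigma^\pm M$, and $X\mapsto X\cdot\varphi$ is an isometry onto
$\Sigma^\mp M$. Write $\omega_\pm\in\Lambda^2_\pm M$ for the self-dual and
anti-self-dual parts of a $2$-form. It follows from \eqref{half} that
\begin{equation}\label{norm}
|\omega\cdot\varphi|^2=2\,|\omega_\pm|^2\,|\varphi|^2
\qquad(\varphi\in\Sigma^\pm M).
\end{equation}

For a skew Killing spinor $\psi$, put
\[f:=|\psi^+|^2-|\psi^-|^2,\qquad \rho:=|\eta|=|\psi^+|\,|\psi^-|,\]
so that $f^2=1-4\rho^2$. By \eqref{QC} and \eqref{norm},
\begin{equation}\label{ker}
\ker C\subset\ker Q\quad\text{wherever }\eta\neq0.
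\end{equation}

\begin{lemma}\label{eta}
We have $df=4A\eta$ and $\nabla_X\eta=fAX$. In particular, $\eta$ is a Killing
field, $d\eta=2fA$, and $A=0$ on the interior of $\{\eta=0\}$.
\end{lemma}

{\it Proof}: Equation \eqref{sks} means $\nabla_X\psi^\pm=AX\cdot\psi^\mp$.
Therefore
\begin{align*}
X(f)&=2\la AX\cdot\psi^-,\psi^+\ra-2\la AX\cdot\psi^+,\psi^-\ra
=-4g(AX,\eta),\\
g(\nabla_X\eta,Y)&=\la Y\cdot AX\cdot\psi^-,\psi^-\ra
+\la Y\cdot\psi^+,AX\cdot\psi^+\ra=f\,g(AX,Y).
\end{align*}
For the last claim, note that $f=\pm1$ where $\eta=0$.\findemo

\section{The degenerate case}

\subsection{Products}

\begin{example}\label{product}
Let $M=I\times N$ be a Riemannian product and let $\nu$ be a unit vector field
tangent to the interval $I$. If $M$ has a skew Killing spinor with $A\nu=0$,
then $N$ has a skew Killing spinor. If $N$ has a skew Killing spinor, then $M$
has one with $f=0$.
\end{example}

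Indeed, the restriction of $\Sigma^+M$ to a slice is the spinor bundle of $N$,
with the same connection, and $X\in TN$ acts on it by $X\cdot\nu\,\cdot$ up to
a fixed sign. Given $\psi$ with $A\nu=0$, put
$\varphi:=\psi^+-\nu\cdot\psi^-$. After replacing $\nu$ by $-\nu$ if necessary,
$\varphi$ is non-zero on the slice. Since $AX\perp\nu$,
\[\nabla_X\varphi=AX\cdot\psi^--\nu\cdot AX\cdot\psi^+
=AX\cdot\nu\cdot\varphi,\]
which is the skew Killing equation on $N$. Conversely, extend a solution
$(\varphi,A)$ of this equation constantly along $I$, with $A\nu=0$. Then
$\nabla_X(\nu\cdot\varphi)=AX\cdot\varphi$, so $\varphi+\nu\cdot\varphi$ solves
\eqref{sks}.

\subsection{Classification}

The following proposition is the main step.

\begin{prop}\label{key}
Let $\psi$ be a skew Killing spinor on $M^4$ with $\rk(A)\le2$ everywhere. Then
$\nabla A=0$ on the set $\{f\neq0\}$.
\end{prop}

{\it Proof}: By Lemma~\ref{eta} and continuity, we may work on the open set
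where $f\ne0$ and $\eta\neq0$. At any given point there is an orthonormal basis
with $A=a\,e_0\wedge e_1$ and $*A=a\,e_2\wedge e_3$ for some $a\in\R$. Hence
\begin{equation}\label{decomp}
A\eta\wedge A=0,\qquad \la A,*A\ra=0,\qquad
Q(\omega)=R(\omega)+4\la A,\omega\ra A.
\end{equation}

\emph{Step 1: $dA=0$ and $\delta A=0$.} Lemma~\ref{eta} gives
$0=d(fA)=4A\eta\wedge A+f\,dA$, so $dA=0$. This says that
\begin{equation}\label{C}
g(C(\omega),Z)=-\la\nabla_ZA,\omega\ra
\end{equation}
for all $Z$ and $\omega$. Let $\omega$ run through the basis $e_j\wedge e_k$,
$j<k$. Then
\[\sum_\omega\omega\cdot C(\omega)=-\sum_j\nabla_{e_j}A\cdot e_j
=-dA+\delta A=\delta A.\]
Multiply \eqref{QC} by $\omega$ and sum. By \eqref{spincurv}, \eqref{decomp}
and $A\cdot A=-a^2$, we get
\[\big(\tfrac12\mathrm S-4a^2\big)\psi=2\,\delta A\cdot\psi.\]
The two sides are orthogonal, so both vanish, and $\delta A=0$.

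\emph{Step 2: $|\nabla A_+|=|\nabla A_-|$.} Differentiating $\la A,*A\ra=0$
gives
\begin{equation}\label{pf}
\la\nabla_ZA,*A\ra=0\qquad(Z\in TM).
\end{equation}
By \eqref{C}, this means $C(*A)=0$. Hence $R(*A)=Q(*A)=0$ by \eqref{decomp} and
\eqref{ker}. Now evaluate \eqref{weitz} for $\omega=A$ on $(e_2,e_3)$ and
multiply by $a$. The left side vanishes by Step~1, and the Ricci terms vanish
because $e_2,e_3\in\ker A$. Thus
\[\la\nabla^*\nabla A,*A\ra=-2\la R(A),*A\ra=-2\la A,R(*A)\ra=0.\]
Taking the divergence of \eqref{pf}, we conclude that
\[|\nabla A_+|^2-|\nabla A_-|^2=\sum_j\la\nabla_{e_j}A,*\nabla_{e_j}A\ra
=\la\nabla^*\nabla A,*A\ra=0.\]
Put $m:=|\nabla A_+|^2=|\nabla A_-|^2$.

\emph{Step 3: $m=0$.} By \eqref{norm}, the $\Sigma^\pm M$-component of
\eqref{QC} gives
\[|Q(\omega)_\pm|^2\,|\psi^\pm|^2=2\,|C(\omega)|^2\,|\psi^\mp|^2.\]
Sum this over an orthonormal basis of $\Lambda^2_\mp M$. By \eqref{C}, the
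numbers $|C(\omega)|^2$ add up to $m$. The numbers $|Q(\omega)_\pm|^2$ add up
to the squared norm of the block $\Lambda^2_\mp M\to\Lambda^2_\pm M$ of $Q$.
Since $Q$ is symmetric, this is the same number $q\ge0$ for both signs.
Therefore
\[q\,|\psi^+|^2=2m\,|\psi^-|^2,\qquad q\,|\psi^-|^2=2m\,|\psi^+|^2.\]
Subtracting gives $(q+2m)f=0$, and so $m=0$.\findemo

{\it Proof of Theorem A}: We first claim that
\begin{equation}\label{hess}
\nabla_Xdf=4fA^2X
\end{equation}
on $M$. On $\{f\ne0\}$ this follows from Lemma~\ref{eta} and
Proposition~\ref{key}. On the interior of $\{f=0\}$ it is trivial, and the
union of these two sets is dense. By \eqref{hess}, $f$ satisfies a homogeneous
linear second order equation along each geodesic. As any two points are joined
by a broken geodesic, $f$ vanishes identically if it vanishes on a non-empty
open set. Proposition~\ref{key} now shows that
\[f\equiv0\qquad\text{or}\qquad\nabla A\equiv0.\]

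If $f\equiv0$, then $|\psi^+|$ is constant. By Lemma~\ref{eta}, $\nu:=2\eta$ is
a parallel unit vector field with $A\nu=0$. So $M$ splits locally and
Example~\ref{product} applies. If $A\equiv0$, then $\psi$ is parallel and
$|\psi^+|$ is again constant.

It remains to treat the case where $A$ is parallel and non-zero. Then
$\mathrm{im}\,A$ and $\ker A$ are parallel distributions of rank two. Moreover
$C=0$, and $\{\eta\ne0\}$ is dense by Lemma~\ref{eta}. So $Q=0$ by \eqref{ker},
that is, $R=-4\la A,\cdot\,\ra A$. By de Rham's theorem, $M$ is locally
$\Sph^2\times\R^2$, where the sphere has curvature $4|A|^2$ and
$A=\pm|A|J_{\Sph^2}\oplus0$. Example~\ref{product} applies to any constant unit
vector $\nu\in\R^2$. This proves 1 and 2.

If, in this last case, $M$ is complete, its universal cover is
$\Sph^2\times\R^2$. A non-trivial deck transformation preserves $A$ and $*A$,
so it is a pair $(\alpha,\beta)$ of orientation-preserving isometries of the
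factors. The rotation $\alpha$ fixes a point $p$. Hence $\beta$ has no fixed
point and is a translation. The segment from $(p,0)$ to $(p,\beta(0))$ projects
to a loop in $M$ with holonomy $(d_p\alpha)^{-1}\oplus\mathrm{Id}$. Its
holonomy on spinors therefore has the form $\cos s+\sin s\;e_0\cdot e_1$, with
eigenvalues $e^{\pm is}$. The loop is tangent to $\ker A$, so $\psi$ is
parallel along it and $e^{is}=1$. Thus $\alpha=\mathrm{Id}$ and the spin
holonomy of the loop is trivial. Consequently $M=\Sph^2\times(\R^2/\Gamma)$ for
a discrete group $\Gamma$ of translations, with the trivial spin structure on
the second factor.\findemo

\section{Skew Killing spinors with $0<|\eta|<1/2$}

No assumption on the rank of $A$ is made in this section.

\subsection{Equivalent description by orthonormal frames}

Fix a unit vector $\phi_0$ in the positive half-spin representation with
$e_0\cdot e_1\cdot\phi_0=i\phi_0$. A section of the spin structure gives a
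positive orthonormal frame $(e_0,\dots,e_3)$ and a spinor field $\phi$ with
constant components $\phi_0$. For a function $\vartheta\colon M\to(0,\pi/2)$,
consider
\begin{equation}\label{ansatz}
\psi=\cos\vartheta\;\phi+\sin\vartheta\;e_0\cdot\phi.
\end{equation}
The group $\mathrm{Spin}(4)=\mathrm{SU}(2)\times\mathrm{SU}(2)$ acts simply
transitively on pairs of unit half-spinors of opposite chirality. So every unit
spinor field with nowhere vanishing $\psi^\pm$ has the form \eqref{ansatz}, for
a unique section and a unique $\vartheta$. The definitions give
\[f=\cos2\vartheta,\qquad\rho=\tfrac12\sin2\vartheta,\qquad
\eta=\rho\,e_0,\qquad Je_0=e_1.\]
Let $(e^a)$ be the dual coframe and $\theta_{ab}:=g(\nabla e_a,e_b)$. Recall
that $(\theta_{ab})$ is the only skew-symmetric matrix of $1$-forms with
\begin{equation}\label{cartan}
de^a=\sum_b\theta_{ab}\wedge e^b.
\end{equation}

\begin{lemma}\label{frame}
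Put $\alpha_a(X):=g(AX,e_a)$. The spinor \eqref{ansatz} solves \eqref{sks} if
and only if
\[d\vartheta=\alpha_0,\qquad\rho\,\theta_{0j}=f\alpha_j,\qquad
\rho\,\theta_{kl}=-\alpha_j\]
for all cyclic permutations $(j,k,l)$ of $(1,2,3)$.
\end{lemma}

{\it Proof}: A section $\varphi$ of $\Sigma^\pm M$ with constant components
satisfies
\[\nabla\varphi=\tfrac12\sum_{a<b}\theta_{ab}\,e_a\cdot e_b\cdot\varphi
=\tfrac12\sum_{j=1}^3(\theta_{0j}\pm\theta_{kl})\,e_0\cdot e_j\cdot\varphi\]
by \eqref{half}. Apply this to $\phi$ and to $e_0\cdot\phi$, and compare
coefficients in the bases $(\phi,\,e_0\cdot e_j\cdot\phi)$ and
$(e_a\cdot\phi)$. The equations $\nabla_X\psi^\pm=AX\cdot\psi^\mp$ become
\[d\vartheta=\alpha_0,\qquad
\theta_{0j}+\theta_{kl}=-2\tan\vartheta\;\alpha_j,\qquad
\theta_{0j}-\theta_{kl}=2\cot\vartheta\;\alpha_j.\]
Finally, $\cot\vartheta-\tan\vartheta=f/\rho$ and
$\cot\vartheta+\tan\vartheta=1/\rho$.\findemo

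\subsection{The case $A\eta\parallel J\eta$}

\begin{prop}\label{system}
Assume that $f$ has no zero, and put $\zeta:=e^2+ie^3$. Then \eqref{ansatz} is
a skew Killing spinor with $A\eta\parallel J\eta$ if and only if there are real
functions $u,v$ such that
\begin{equation}\label{S}
\begin{aligned}
d\rho&=-f\rho u\,e^1,&\qquad de^0&=fu\,e^0\wedge e^1+2fv\,e^2\wedge e^3,\\
de^1&=0,& d\zeta&=\big(-v\,e^1+i(u+fv)\,e^0\big)\wedge\zeta.
\end{aligned}
\end{equation}
\end{prop}

{\it Proof}: Let $\psi$ be a skew Killing spinor with $Ae_0=\rho u\,e_1$. We
show that $Ae_1=-\rho u\,e_0$. By Lemma~\ref{eta}, the flow of $\eta$ preserves
$g$ and $f$, and $\mathrm{grad}f=4\rho^2u\,e_1$. So the flow preserves $e_1$
where $u\neq0$. Lemma~\ref{frame} gives $\nabla_{e_0}e_1=-fu\,e_0$. Hence, on
$\{u\ne0\}$,
\[0=[\eta,e_1]=\nabla_\eta e_1-\nabla_{e_1}\eta=-f\,(\rho u\,e_0+Ae_1).\]
On the interior of $\{u=0\}$ we have $A\eta=0$, so $\rk(A)\le2$ and $df=0$
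there, and \eqref{hess} gives $A=0$. By continuity, $Ae_1=-\rho u\,e_0$
everywhere. Thus, for some function $v$,
\begin{equation}\label{shape}
A=\rho\,(u\,e^0\wedge e^1+v\,e^2\wedge e^3).
\end{equation}
Conversely, \eqref{shape} implies $A\eta\parallel J\eta$.

For $A$ as in \eqref{shape}, and because $d\rho=f\,d\vartheta$, the conditions
of Lemma~\ref{frame} read $d\rho=-f\rho u\,e^1$ and
\begin{align*}
\theta_{01}&=fu\,e^0,&\theta_{02}&=-fv\,e^3,&\theta_{03}&=fv\,e^2,\\
\theta_{23}&=-u\,e^0,&\theta_{31}&=v\,e^3,&\theta_{12}&=-v\,e^2.
\end{align*}
Inserting these six forms into \eqref{cartan} gives the formulas for $de^0$,
$de^1$ and $d\zeta$ in \eqref{S}. Since \eqref{cartan} determines the
$\theta_{ab}$, the converse holds too.\findemo

{\it Proof of Theorem B}: Both directions rest on one substitution. Suppose
that $\rho$, $f$ and $\sigma>0$ are functions of a variable $t$, and that
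\begin{equation}\label{subst}
e^1=dt,\quad e^0=\rho\,\hat e^0,\quad
\zeta=\sigma\hat\zeta=\sigma(\hat e^2+i\hat e^3),\quad
u=-\frac{\rho'}{f\rho},\quad v=-\frac{\sigma'}{\sigma}.
\end{equation}
Then \eqref{S} is equivalent to
\begin{equation}\label{hatS}
d\hat e^0=2\tau\,\hat e^2\wedge\hat e^3,\qquad
d\hat\zeta=ic\,\hat e^0\wedge\hat\zeta,
\end{equation}
where
\[\tau:=-\frac{f\sigma\sigma'}{\rho},\qquad
c:=\frac{\rho^2\tau}{\sigma^2}-\frac{\rho'}{f}.\]
The functions $\tau$ and $c$ do not change when $(t,f)$ is replaced by
$(-t,-f)$. For $f=\sqrt{1-4\rho^2}$, the equations \eqref{ode} say precisely
that
\begin{equation}\label{const}
\hat\tau=\tau,\qquad\hat K=2c\tau.
\end{equation}

Let $\psi$ be as in the first part of the theorem. It has the form
\eqref{ansatz} with $f\neq0$, so \eqref{S} holds. Since $de^1=0$, we may write
$M$ locally as $I\times\hat M$ with $\hat M$ connected, $e^1=dt$ and
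$e_1=\partial_t$. By the equation for $d\rho$, the functions $\rho$, $f$ and
$u$ depend only on $t$. On a slice $\{t\}\times\hat M$, the system \eqref{S}
reduces to
\[de^0=2fv\,e^2\wedge e^3,\qquad d\zeta=i(u+fv)\,e^0\wedge\zeta.\]
In particular, $e^2\wedge e^3=\frac i2\zeta\wedge\bar\zeta$ is closed on the
slice. Applying $d$ there yields
$dv\wedge e^2\wedge e^3=0$ and $dv\wedge e^0\wedge\zeta=0$. As $v$ is real, it
follows that $v$ also depends only on $t$.

We can therefore choose $\sigma(t)>0$ with $\sigma'=-v\sigma$ and make the
substitution \eqref{subst}. Applying $d$ to \eqref{hatS} gives
\[\tau'\,dt\wedge\hat e^2\wedge\hat e^3=0,\qquad
c'\,dt\wedge\hat e^0\wedge\hat\zeta=0,\]
so $\tau$ and $c$ are constant. The forms $\hat e^0$, $\hat\zeta$ and their
differentials vanish on contraction with $\partial_t$. Hence they are pulled
back from $\hat M$, and
\[g=dt^2+\rho^2(\hat e^0)^2+\sigma^2\big((\hat e^2)^2+(\hat e^3)^2\big).\]
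By the lemma in the appendix, applied with $\gamma=c\,\hat e^0$, this is a
doubly warped product satisfying \eqref{const}. After reversing $t$ if $f<0$,
we obtain \eqref{ode}. Since $c$ is constant, \eqref{extra} holds as well.

Conversely, take a doubly warped product as in the second part of the theorem,
and put $f:=\sqrt{1-4\rho^2}$. Then \eqref{const} holds, and $c$ is constant:
this follows from \eqref{const} if $\hat\tau\ne0$, and from \eqref{extra} if
$\hat\tau=0$. Choose a local coframe $(\hat e^0,\hat\zeta)$ on $\hat M$ adapted
to $\hat\eta$ and $\hat J$, and let $\gamma$ be the $1$-form from the appendix.
Then
\[d(c\,\hat e^0-\gamma)=(2c\hat\tau-\hat K)\,\hat e^2\wedge\hat e^3=0.\]
Write $c\,\hat e^0-\gamma=dh$ locally and replace $\hat\zeta$ by
$e^{ih}\hat\zeta$. Now \eqref{hatS} holds. Two such local choices of
$\hat\zeta$ differ by a locally constant phase. Since $\hat M$ is
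simply-connected, there is a global choice.

Now \eqref{subst} defines a global orthonormal coframe on $M$ that satisfies
\eqref{S}. Replacing $(t,f)$ by $(-t,-f)$ if necessary, we can make it positive
for either given orientation. It lifts to the spin structure, as $M$ is
simply-connected. Define $\vartheta$ by $\cos2\vartheta=f$. By
Proposition~\ref{system}, the spinor \eqref{ansatz} has the required
properties.\findemo

Finally, we examine what happens without \eqref{extra}. The next result is not
used in the proofs above. It relies on two facts due to Habib and Roth
\cite[Props.~3.3 and 3.6]{HR}. A $3$-manifold with a skew Killing spinor is
locally conformally flat. If a $3$-manifold has a non-zero parallel spinor,
then every metric in its conformal class has a skew Killing spinor.

\begin{prop}\label{tauzero}
Let $M$ be a simply-connected doubly warped product with $\hat\tau=0$ that
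satisfies \eqref{ode}. If $\rho''/\rho$ is constant, then $M$ has a skew
Killing spinor with $|\eta|=1/2$ and $A\eta=0$, hence with
$A\eta\parallel J\eta$. Otherwise $M$ has no skew Killing spinor.
\end{prop}

{\it Proof}: By \eqref{ode}, $\sigma$ is constant and $\hat K=0$. So $\hat M$
is flat and $\hat\eta$ is parallel. Integrating a parallel coframe of $\hat M$
gives a local isometry $M\to F\times\R^2$, where the surface
$F=(I\times\R,\,dt^2+\rho^2dx^2)$ has curvature $\kappa=-\rho''/\rho$.

Suppose that $\kappa$ is constant. Up to scale, $F$ then maps by a local
isometry to $\R^2$, to $\Sph^2$ or to the hyperbolic plane. The product of each
of these with a line is simply-connected and globally conformal to a flat
metric. In the last two cases, the flat metrics are $e^{2z}(g_{\Sph^2}+dz^2)$
and $dx^2+dy^2+y^2dz^2$. So these products have skew Killing spinors. By
Example~\ref{product} and pull-back, $M$ has one with $f=0$, and then $A\eta=0$
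by Lemma~\ref{eta}.

Suppose now that $\kappa$ is not constant and that $\psi$ is a skew Killing
spinor. We work near a point where $\kappa\ne0$ and $d\kappa\ne0$. There $R$
has rank one. Where $\eta\ne0$, we have $\rk(Q)\le4$ by \eqref{ker}. So $Q-R$
has rank at most five, and $A$ is not invertible. By Lemma~\ref{eta} and
continuity, $\rk(A)\le2$ at all points of the neighbourhood. As $\Ric\neq0$,
the spinor is not parallel, and Theorem~A gives a local splitting in which the
three-dimensional factor $N$ has a skew Killing spinor. The direction of the
line is annihilated by the curvature, so it is tangent to $\R^2$. Hence $N$ is
an open part of $F\times\R$. Since $N$ is locally conformally flat,
$P:=\Ric^N-\frac14\mathrm S^Ng$ is a Codazzi tensor. But for $X\in TF$,
\[(\nabla_XP)(\partial_z,\partial_z)-(\nabla_{\partial_z}P)(X,\partial_z)
=-\tfrac12X(\kappa),\]
a contradiction.\findemo

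For example, flat $\hat M=\R^3$ with parallel $\hat\eta$, $\sigma=1$ and
$\rho=t^2$ on $I=(0,1/2)$ satisfies \eqref{ode}, but the doubly warped product
has no skew Killing spinor.

\section*{Appendix: The data of a doubly warped product}

We record the standard description of $\hat\tau$ and $\hat K$ by a coframe. Let
$(\hat\eta,\hat e_2,\hat e_3)$ be a local orthonormal frame on
$(\hat M^3,\hat g)$, with dual coframe $(\hat e^0,\hat e^2,\hat e^3)$. Put
$\hat J\hat e_2=\hat e_3$ and $\hat\zeta=\hat e^2+i\hat e^3$.

{\bf Lemma.} {\it The field $\hat\eta$ is Killing if and only if
\[d\hat e^0=2\tau\,\hat e^2\wedge\hat e^3,\qquad
d\hat\zeta=i\gamma\wedge\hat\zeta\]
for a function $\tau$ and a real $1$-form $\gamma$. In that case $\gamma$ is
unique, $\tau=\hat\tau$ and $d\gamma=\hat K\,\hat e^2\wedge\hat e^3$.}

{\it Proof}: If the two equations hold, Cartan's formula gives
$\mathcal L_{\hat\eta}\hat e^0=0$ and
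$\mathcal L_{\hat\eta}\hat\zeta=i\gamma(\hat\eta)\hat\zeta$. Hence
$\mathcal L_{\hat\eta}\hat g=0$.

Conversely, let $\hat\eta$ be Killing. As it has length one,
$\hat\nabla_{\hat\eta}\hat\eta=0$, and so
$d\hat e^0=2\hat\nabla\hat\eta=2\hat\tau\,\hat e^2\wedge\hat e^3$. Locally
$\hat\zeta=e^{ih}\zeta_B$, where $\zeta_B$ is the pull-back of a unitary
coframe of the quotient surface $B$. The structure equations of $B$ are
$d\zeta_B=i\gamma_B\wedge\zeta_B$ and $d\gamma_B=\hat K\,\mathrm{vol}_B$. So
$\gamma:=\gamma_B+dh$ has the stated properties. It is unique because a real
$1$-form whose wedge product with $\hat\zeta$ vanishes is zero.\findemo

\end{document}
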